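\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathscr B}
\newcommand{\V}{\mathsf V}
\newcommand{\bL}{\mathbb L}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bm\lambda}}
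\newcommand{\tl}{\tilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Perfect integrability of orthosymplectic Gaudin models]{Perfect integrability of orthosymplectic Gaudin models\\ and Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe algebra of the $\osp_{M|2n}$ Gaudin model on tensor products of finite-dimensional modules at arbitrary distinct evaluation points. The highest weights are given by hook partitions and are typical or, more generally, minimal for their central characters. For a regular twist we consider all weight spaces, and for the periodic model the spaces of singular vectors of A-typical weight. We show that the Bethe algebra is the algebra of functions on the intersection of two smooth Lagrangians in a Calogero--Moser space, and that it acts by the regular representation. In particular, the model is perfectly integrable. If the highest weights are A-typical, the whole spectrum of the periodic model is in bijection with the self-dual superspaces of Lu and Mukhin having prescribed exponents.
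\end{abstract}

\maketitle

\section{Introduction}
The Gaudin model of $\gl_N$ owes much of its interest to a theorem of Mukhin, Tarasov, and Varchenko \cite{MTV09}. The algebra of Hamiltonians, called the Bethe algebra, is the algebra of functions on an intersection of Schubert cells, and the space of states is its regular representation. This holds for all distinct evaluation points, whether or not the Bethe ansatz equations (BAE) have enough solutions. A model whose Bethe algebra is Frobenius and has a cyclic vector is called perfectly integrable. This property is known for all simple Lie algebras, see \cite{FFR10,Ryb20,Lu20}.

Much less is known for Lie superalgebras. In type A there are results for polynomial and for unitarizable modules, see \cite{Lu22,CL25a,CCL26}. In the orthosymplectic case the higher Hamiltonians were constructed only recently \cite{MN25,MNR26}, and their diagonalization has been studied on infinite-dimensional unitarizable modules \cite{CL25b}. Tensor products of finite-dimensional modules carry no positive form and need not be semisimple.

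Our starting point is the paper of Lu and Mukhin \cite{LM21}, which builds on \cite{MV04,HMVY19}. To a solution of the $\osp_{M|2n}$ BAE they attach a symmetric rational pseudo-differential operator, whose superkernel is a self-dual superspace. They expect this operator to record the eigenvalues of the Bethe algebra. As long term goals they name an orthosymplectic version of \cite{MTV09} and perfect integrability. We prove both under the assumptions described below.

\medskip

Let $\bL$ be a tensor product of finite-dimensional modules labeled by hook partitions $\bla=(\la^{(1)},\dots,\la^{(p)})$, placed at distinct points $z_1,\dots,z_p$. We assume that each $\la^{(i)}$ is \emph{minimal}, which means that it is the smallest partition with its central character. All typical hook partitions are minimal. The higher Hamiltonians with a twist $\chi\in\h^*$ are the coefficients of a pseudo-differential operator $\cR$ of order $N=M-2n-1$.

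Our results are the following. First, we describe the eigenvalues of $\cR$ on $\bL$ for any twist, provided that the twist is regular or one of the weights is A-typical, see Theorem \ref{thm:spec}. If $\chi=0$ and all weights are A-typical, the eigenvalues correspond bijectively to self-dual superspaces of rational functions with prescribed exponents, see Corollary \ref{cor:super}. Second, let $\bL[\nu]$ be a weight space if $\chi$ is regular, and a space of singular vectors of A-typical weight if $\chi=0$. Then
\[
\text{Bethe algebra of }\bL[\nu]\ \cong\ \C\big[\Omega_\bla\cap Y_{\bm l}(\chi)\big]\ \cong\ \bL[\nu],
\]
see Theorem \ref{thm:main}. The scheme-theoretic intersection is taken in the Calogero--Moser space $\cC_d$, where $d=\sum_i|\la^{(i)}|$. Here $\Omega_\bla$ is a product of Schubert cells and $Y_{\bm l}(\chi)$ is an immersed smooth Lagrangian which compactifies the data of the BAE across collisions of roots.

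The main idea is to obtain $\bL$ from a tensor power of the vector representation by letting the evaluation points collide. On that tensor power we prove the formula
\[
\cR=K\,\Xi(\pa)\,K^*,\qquad K=1-w(x-X)^{-1}(\pa-Z)^{-1}v,
\]
where $\Xi$ is a rational function determined by $\chi$, and $Z$ is the Calogero--Moser Lax matrix whose momenta are the quadratic Gaudin Hamiltonians. Minimality has two consequences: the operator $K$ stays regular when the points collide, and it can be recovered from $\cR$. A factorization of $\cR$ is a chain of Darboux transformations starting at $K$. Each step is a Lagrangian correspondence, and this forces the spectrum of the whole family to be smooth near the points of interest. The space of states is a Cohen--Macaulay module of rank one over the spectrum, hence a line bundle.

Several ingredients come from earlier work. For $\gl_N$, the Bethe algebra was related to the Calogero--Moser space and the Cherednik algebra in \cite{MTV10,MTV14}, see also \cite{Bel19}. Deducing cyclicity from the smoothness of a family goes back to \cite{MTV09}. The BAE appear as a discrete Calogero--Moser flow in \cite{NP94}. Interpolation in the rank was applied to higher Hamiltonians in \cite{FRU23,Rie25}, and minimal partitions are familiar from the blocks of the Brauer algebra \cite{CDM09}. From the even theory we use only that the eigenvalues are opers without monodromy.

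We do not treat non-minimal atypical modules or half-integer weights. In the periodic case, we make no claim of cyclicity for singular weights which are not A-typical.

\medskip

The paper is organized as follows. Section \ref{sec:osp} collects facts on weights and tensor powers. In Section \ref{sec:cm} we study pseudo-differential operators and Calogero--Moser spaces; the main statement is Proposition \ref{prop:unique}. Section \ref{sec:darboux} is devoted to Darboux chains. In Section \ref{sec:bethe} we introduce the Bethe algebra and prove the formula for $\cR$. Section \ref{sec:main} contains the main results.

\section{Preliminaries on orthosymplectic Lie superalgebras}\label{sec:osp}
Let $M=2m+\iota\geqslant1$ with $\iota\in\{0,1\}$, and let $r=m+n\geqslant 1$. Set
\[
\g=\osp_{M|2n},\qquad \V=\C^{M|2n},\qquad N=M-2n-1,\qquad n'=2n+1-\iota .
\]
For general facts on Lie superalgebras see \cite{CW12}.

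\subsection{Weights}
We use the standard Borel subalgebra. Its parity sequence is $s_a=-1$ for $a\leqslant n$ and $s_a=1$ for $n<a\leqslant r$. We write weights as $\nu=\sum_a\nu_a\varepsilon_a$, where $(\varepsilon_a,\varepsilon_b)=s_a\delta_{ab}$. The Weyl vector has coordinates $\rho_a=n-a+1-M/2$ for $a\leqslant n$ and $\rho_{n+j}=M/2-j$. Set
\[
\phi_\nu(u)=u^{\iota-1}\prod_{a=1}^r\big(u^2-(\nu_a+\rho_a)^2\big)^{s_a}.
\]
This function depends only on the central character of the highest weight $\nu$. We write $\tl\nu\succeq\nu$ if all partial sums $\sum_{b\leqslant a}(\tl\nu_b-\nu_b)$ are nonnegative. Positive roots are $\succeq0$.

For an arbitrary partition $\la$, set
\begin{gather*}
\mathsf x_j(\la)=\la_j-j+\tfrac{N+1}2,\qquad \mathsf X(\la)=\{\mathsf x_j(\la)\}_{j\geqslant1},\qquad \kappa_\la(\theta)=\prod_{j}\frac{\theta+j-\la_j}{\theta+j},\\
\phi[\la](u)=\phi_0(u)\,\kappa_\la\big(u-\tfrac{N+1}2\big)\kappa_\la\big(-u-\tfrac{N+1}2\big)=\phi_0(u)\prod_j\frac{u^2-\mathsf x_j(\la)^2}{u^2-\mathsf x_j(\emptyset)^2}.
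\end{gather*}
We call $\la$ \emph{minimal} if $-\mathsf x\in\mathsf X(\la)$ for every positive $\mathsf x\in\mathsf X(\la)$.

A partition is a \emph{hook partition} if $\la_{m+1}\leqslant n$. It defines the weight $\bar\la$ with $\bar\la_a=\la'_a$ for $a\leqslant n$ and $\bar\la_{n+j}=\max(\la_j-n,0)$. (Our partitions are conjugate to those of \cite{LM21}.) We have
\begin{equation}\label{eq:kappa}
\kappa_\la\big(u-\tfrac{N+1}2\big)=\prod_{a=1}^r\Big(\frac{u-s_a(\bar\la_a+\rho_a)}{u-s_a\rho_a}\Big)^{s_a}.
\end{equation}
Indeed, both sides are the product of $(u-\frac{N+1}2-c)/(u-\frac{N-1}2-c)$ over the contents $c$ of the boxes of $\la$. In particular, $\phi_{\bar\la}=\phi[\la]$.

A hook partition is \emph{typical} if $|\bar\la_a+\rho_a|\ne|\bar\la_b+\rho_b|$ for $a\leqslant n<b$. We call it \emph{A-typical} if in addition $\bar\la_r+\rho_r\ne0$, which is automatic for $\iota=1$, cf.\ \cite{LM21}. Then $\phi[\la]$ has exactly $2m$ zeros and $n'$ poles, all simple.

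\begin{lem}\label{lem:min}
\begin{enumerate}
\item If $\la$ is minimal, $\mu\neq\la$, and $\phi[\mu]=\phi[\la]$, then $|\mu|>|\la|$.
\item A typical hook partition is minimal.
\item Let $\la$ be A-typical. The coordinates of $\bar\la+\rho$ are positive and distinct, and they decrease for $a\leqslant n$ and for $a>n$. If $\nu\succeq\bar\la$ and $\phi_\nu=\phi_{\bar\la}$, then $\nu=\bar\la$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the set $\mathsf X(\mu)$ is obtained by changing the signs of some $\mathsf x\in\mathsf X(\la)$ with $-\mathsf x\notin\mathsf X(\la)$. These elements are negative, so the size increases.

The complement of $\mathsf X(\la)$ in $\mathbb Z+\frac{N+1}2$ is $\{-b_i\}_{i\geqslant 1}$, where $b_i=\la_i'-i+1-\frac{N+1}2$. For a hook partition, $b_i=\bar\la_i+\rho_i$ if $i\leqslant n$, $b_i\leqslant0$ if $i>n$, and $\mathsf x_j(\la)<0$ if $j>m$. If $n>0$ and $j=\la'_n+1\leqslant m$, then $\bar\la_{n+j}+\rho_{n+j}=-b_n$. So a typical $\la$ contains the $m\times n$ rectangle. Then $b_n>0$ and $\bar\la_{n+j}+\rho_{n+j}=\mathsf x_j(\la)\geqslant0$ for $j\leqslant m$. Typicality says that these numbers differ from $b_1,\dots,b_n$. This proves (2) and the first part of (3).

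Finally, if $\phi_\nu=\phi_{\bar\la}$, then $\nu+\rho$ is obtained from $\bar\la+\rho$ by sign changes and a parity preserving permutation. Hence $\nu\preceq\bar\la$.
\end{proof}

\subsection{Tensor powers}
If $\iota=0$, let $\bar\la_-$ be $\bar\la$ with the sign of the last coordinate changed. If $\iota=1$, set $\bar\la_-=\bar\la$. The finite-dimensional irreducible modules with integer weights are the modules $L(\bar\la)$ and $L(\bar\la_-)$, see \cite[Section 2.1]{CW12}. Set $L_\la=L(\bar\la)$ if $\bar\la_-=\bar\la$, and $L_\la=L(\bar\la)\oplus L(\bar\la_-)$ otherwise. Let $S^\la$ be the Specht module.

\begin{lem}\label{lem:tensor}
Let $\la$ be a minimal hook partition. Let $T_k\subset\V^{\otimes k}$ be the sum of the generalized eigenspaces of the center of $\mathrm U(\g)$ with $\phi=\phi[\la]$. Then $T_k=0$ for $k<|\la|$, and $T_k\cong L_\la\otimes S^\la$ as a $\g\times\fS_k$-module for $k=|\la|$.
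\end{lem}
\begin{proof}
A composition factor of $\V^{\otimes k}$ has highest weight $\bar\mu$ or $\bar\mu_-$ with $|\mu|\leqslant k$. By Lemma \ref{lem:min}, $T_k=0$ for $k<|\la|$, and only $\mu=\la$ occurs for $k=|\la|$. The weights $\bar\la,\bar\la_-$ are equal or incomparable with respect to the positive roots, so $T_k$ is semisimple. The weight space $(\V^{\otimes k})_{\bar\la}$ lies in the tensor power of the span $\C^{m|n}$ of the vectors of weights $\varepsilon_a$. There the singular vectors for $\g$ and for $\gl_{m|n}$ coincide, and they form $S^\la$ by the Schur--Sergeev duality. A reflection in $\mathrm O_M$ gives the same for $\bar\la_-$.
\end{proof}

\section{Pseudo-differential operators and Calogero--Moser spaces}\label{sec:cm}
\subsection{Rational pseudo-differential operators}
A ratio of differential operators has a minimal left fraction $\cA^{-1}\cD$ with monic $\cA$. Every other left fraction has the form $(C\cA)^{-1}(C\cD)$ with a differential operator $C$, see \cite{CDSK12}. We call the order of $\cA$ the \emph{degree}. The degree is subadditive in products. We denote the formal adjoint by $*$, and we use the exchange relation
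\begin{equation}\label{eq:switch}
(\pa-f)^{-1}(\pa-g)=\big(\pa-g+\ln'(f-g)\big)\big(\pa-f+\ln'(f-g)\big)^{-1}.
\end{equation}

An operator is \emph{regular} at $z$ if its coefficients belong to the ring $\cO_z$ of holomorphic germs. When working near $z$, we shift $z$ to $0$, give $x^j\pa^k$ the weight $j-k$, and set $\theta=x\pa$. The \emph{leading part} is the component of the lowest weight; at infinity it is the component of the highest weight. A homogeneous operator of weight $k$ has the form $x^kb(\theta)$. If it is regular and has negative order, then $b$ is a rational function with simple poles contained in $\{-1,\dots,-k\}$.

For functions $h_1,\dots,h_r$, consider the operator, cf.\ \cite{LM21},
\begin{equation}\label{eq:miura}
\cR(h)=\mathop{\overrightarrow\prod}_{1\leqslant a\leqslant r}(\pa-s_ah_a)^{s_a}\ \pa^{\iota-1}\mathop{\overleftarrow\prod}_{1\leqslant a\leqslant r}(\pa+s_ah_a)^{s_a}.
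\end{equation}
It has order $N$ and degree at most $n'$. We call it \emph{nondegenerate} if its degree is $n'$. For $\chi\in\h^*$ and nonzero rational functions $\bm y=(y_0,\dots,y_r)$, we set
\[
\cR_{\bm y}=\cR(h),\quad h_a=\chi_a+\ln'\frac{y_{a-1}}{y_a},\qquad\text{and}\qquad \Xi(\zeta)=\zeta^{\iota-1}\prod_{a=1}^r(\zeta^2-\chi_a^2)^{s_a}.
\]

If $h_a=\nu_a/x+O(1)$ at $0$, or $h_a=\nu_a/x+O(x^{-2})$ at infinity, then the leading part of $\cR(h)$ is
\begin{equation}\label{eq:lead}
x^{-N}\phi_\nu\big(\theta-\tfrac{N-1}2\big).
\end{equation}
The $a$-th factor contributes $(u-s_a(\nu_a+\rho_a))^{s_a}$ to $\phi_\nu(u)$. If $h_a=\chi_a+\nu_a/x+O(x^{-2})$ at infinity, then
\begin{equation}\label{eq:infty}
\cR(h)=\Xi(\pa)-x^{-1}\,\Xi(\pa)\sum_a\frac{2s_a\chi_a\nu_a}{\pa^2-\chi_a^2}+O(x^{-2}).
\end{equation}
Taking the leading terms of $\cA\cR=\cD$, we see that $\cR(h)$ is nondegenerate if $\Xi$, or the function $\phi_\nu$ at some point, has $n'$ poles.

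We call $\chi$ \emph{regular} if the numbers $\chi_a^2$ are distinct and nonzero. We call a pair $(\chi,\nu)$ \emph{good} if $\chi$ is regular, or if $\chi=0$ and $\nu=\bar\mu$ with $\mu$ A-typical.

\begin{lem}\label{lem:rigid}
Let $(\chi,\nu)$ be good and $h_a=\chi_a+\nu_a/x+O(x^{-2})$. Write \eqref{eq:miura} as $\prod_{j=1}^J(\pa-g_j)^{s_j}$, $J=2r+1-\iota$. Suppose that $\prod_j(\pa-\tl g_j)^{s_j}$ is the same operator, where $\tl g_j-g_j$ is $O(x^{-1})$ if $\chi$ is regular and $O(x^{-2})$ if $\chi=0$. Then $\tl g_j=g_j$. The same holds for first order deformations of the $g_j$.
\end{lem}
\begin{proof}
Otherwise $\tl g_j-g_j=c_jx^{-k-1}+\cdots$, where not all $c_j$ are zero. If $\chi$ is regular, the first term of the difference of the products gives $\sum_js_jc_j/(\zeta-g_j(\infty))=0$. This is impossible, since the $g_j(\infty)$ are distinct.

If $\chi=0$, write the leading part as $x^{-N}\prod_j(\theta-e_j)^{s_j}$. After clearing denominators, the first term of the difference gives
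\[
\sum_js_jc_j\prod_{i<j}(\theta-\alpha_i)\prod_{i>j}(\theta-\beta_i)=0,\qquad
(\alpha_i,\beta_i)=\begin{cases}(e_i+k,e_i),&s_i=1,\\(e_i,e_i+k),&s_i=-1.\end{cases}
\]
By Lemma \ref{lem:min}, the $e_i$ are distinct, those with $s_i=1$ decrease, and those with $s_i=-1$ increase. Since $k\geqslant1$, we have $\alpha_i\ne\beta_j$ for $i<j$. Evaluating at $\alpha_1$, dividing by $\theta-\alpha_1$, and continuing, we find that all $c_j$ vanish.
\end{proof}

\subsection{Calogero--Moser spaces}\label{sec:cmfacts}
The Calogero--Moser space $\cC_d$ is the quotient by $\mathrm{GL}_d$ of the variety of quadruples $(X,Z,v,w)$, where $X,Z$ are $d\times d$ matrices, $v$ is a column, $w$ is a row, and $[X,Z]=1-vw$. It is a smooth irreducible affine symplectic variety of dimension $2d$, see \cite{Wil98}. Set $\tau=\det(x-X)$. Where $\tau$ has simple roots $t_i$, we can take
\begin{equation}\label{eq:lax}
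X=\operatorname{diag}(t_i),\qquad Z_{ii}=\pi_i,\qquad Z_{ij}=-\frac1{t_i-t_j},\qquad v=w^t=(1,\dots,1)^t,
\end{equation}
and the symplectic form is $\omega=\sum_id\pi_i\wedge dt_i$.

If a row $\alpha$ satisfies $\alpha Z=0$ and $\alpha X^jv=0$ for all $j$, then $\alpha=0$. Indeed, the span of the $\alpha X^j$ is stable under $X$ and $Z$, and $[X,Z]=1$ on it. The transposed statement holds for columns.

The functions $wX^iZ^jv$ generate $\C[\cC_d]$, since the defining relation reduces all invariants to them. So we identify a point of $\cC_d$ with its \emph{wave operator}
\[
K=1-w(x-X)^{-1}(\pa-Z)^{-1}v,\qquad K^{-1}=1+w(\pa-Z)^{-1}(x-X)^{-1}v.
\]
We have $K=1-(\ln'\tau)\,\pa^{-1}+\cdots$. The map $K\mapsto K^\vee:=(K^*)^{-1}$ corresponds to $(X,Z,v,w)\mapsto(X^t,-Z^t,w^t,v^t)$. It is an antisymplectic involution preserving $\tau$.

We say that a monic differential operator $P$ of order $D$ has \emph{type $\la$ at $z$} if its kernel consists of functions holomorphic at $z$ with orders of vanishing $D-j+\la_j$, $1\leqslant j\leqslant D$. Its leading part is then $\kappa_\la(\theta)\pa^D$.

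Let $q$ be a monic polynomial such that $q(\zeta)(\zeta-Z)^{-1}$ is a polynomial. Then $P=Kq(\pa)$ and $\bar P=q(\pa)K^{-1}$ are differential operators, and $\bar PP=q(\pa)^2$. Thus $\ker P$ consists of quasi-polynomials, that is, of finite sums of polynomials times exponentials. So $P$ has some type $\la$ at each $z$. It does not depend on $q$, and $|\la|$ is the order of $\tau$ at $z$. We call it the type of $K$. The leading part of $K\Xi(\pa)K^*$ at $z$ is $x^{-N}\phi[\la](\theta-\frac{N-1}2)$.

Given distinct points $z_1,\dots,z_p$ and partitions $\bla=(\la^{(1)},\dots,\la^{(p)})$ of total size $d$, let $\Omega_\bla\subset\cC_d$ be the set of $K$ having type $\la^{(i)}$ at $z_i$. We use the following results.

\begin{enumerate}
\item[(C1)] If $P_i$ has type $\la^{(i)}$ at $z_i$, then there is $K\in\Omega_\bla$ with $P\cO_{z_i}=P_i\cO_{z_i}$ for all $i$. This is Wilson's parametrization of the adelic Grassmannian \cite{Wil98}. The sets $\Omega_\bla$ are the connected components of the fibers of $\tau$. They are smooth Lagrangian subvarieties isomorphic to products of Schubert cells, see \cite{Wil98,Bel19}.
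\item[(C2)] Let $\mathsf H$ be the rational Cherednik algebra of $\fS_d$ with central parameter zero. It is generated by $\fS_d$, the $t_i$, and the Dunkl elements $\pi_i-\sum_{j\ne i}(t_i-t_j)^{-1}\sigma_{ij}$, where $\sigma_{ij}$ is the transposition and $t_i,\pi_i$ commute. Its center is $\C[\cC_d]$, written in the coordinates \eqref{eq:lax}. Multiplication by the symmetrizer $e$ is a Morita equivalence between $\mathsf H$ and its center, see \cite{EG02}.
\item[(C3)] Let $t^0$ be the point in which $z_i$ is repeated $|\la^{(i)}|$ times, and let $\fS_{t^0}$ be its stabilizer. Let $\Delta$ be the right $\mathsf H$-module induced from the $\C[t]\rtimes\fS_{t^0}$-module $\bigotimes_i(S^{\la^{(i)}})^*$ supported at $t^0$. Then $\Delta e$ is isomorphic to the coordinate ring of one of the components in (C1), see \cite{Bel14} and \cite[Theorem 1.1]{Bel19}.
\end{enumerate}

\subsection{Local types}
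We say that a pseudo-differential operator $\cR$ has \emph{type $\la$ at $z$} if $\cR=P\cR_0P^*$ near $z$, where $P$ has type $\la$ and $\cR_0$ is regular.

Let $P,P'$ be monic differential operators of the same order, let $e_a$ be a basis of $\ker P$, and let $e_a^*$ be the basis of $\ker P^*$ such that $P^{-1}=\sum_ae_a\pa^{-1}e_a^*$. Then
\begin{equation}\label{eq:green}
P^{-1}P'=1+\sum_ae_a\pa^{-1}g_a,\qquad g_a=(P')^*(e_a^*).
\end{equation}

\begin{lem}\label{lem:dress}
Let $\cR$ have rational coefficients and be equal to $\Xi(\pa)$ at $x=\infty$. Then $\cR=K\Xi(\pa)K^*$ for some $K\in\Omega_\bla$ if and only if $\cR$ has type $\la^{(i)}$ at $z_i$ and is regular elsewhere.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, let $P_i$ be the local operators and take $K$ as in (C1). Multiplying by powers of $\pa$ on the right, we make the orders of $P$ and $P_i$ equal. Apply \eqref{eq:green} to $P'=P_i$. For $f\in\cO_{z_i}$ we have $\Res g_af=\Res e_a^*P_if=0$, because $P_if\in P\cO_{z_i}$. Hence $P^{-1}P_i$ is regular at $z_i$. So $K^{-1}\cR K^\vee$ has no finite poles, and it is equal to its value at infinity.
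\end{proof}

\begin{lem}\label{lem:local}
If $\la$ is a hook partition and $h_a=\bar\la_a/(x-z)+O(1)$, then $\cR(h)$ has type $\la$ at $z$.
\end{lem}
\begin{proof}
Set $G_1=(\pa-h_1)\cdots(\pa-h_n)$ and $G_0=(\pa-h_{n+1})\cdots(\pa-h_r)$. The first product in \eqref{eq:miura} is $\pm(G_1^*)^{-1}G_0$. In both operators the residues are nonnegative integers and weakly decrease, so the kernels are holomorphic. Elements of $\ker G_1$ vanish to order at least $\la_n'$, and $G_0$ has at most $\la'_n$ singular factors. Hence $G_0^*(\ker G_1)\subset\cO_z$.

Choose a regular monic differential operator $C$ which annihilates this space. Then $CG_0^*$ is right divisible by $G_1$, so $P=\pm(G_1^*)^{-1}G_0C^*$ is a monic differential operator. Its kernel lies in $\ker(G_0C^*)\subset\cO_z$, and its type is $\la$ by \eqref{eq:kappa}. Finally, $P^{-1}\cR(h)(P^*)^{-1}$ is regular.
\end{proof}

\begin{prop}\label{prop:unique}
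Let all $\la^{(i)}$ be minimal and $K\in\Omega_\bla$. Then $K$ is the only point of $\cC_d$ with the given $\tau$ and the given $K\Xi(\pa)K^*$. Moreover, the differential of the map $K\mapsto K\Xi(\pa)K^*$ on $\cC_d$ is injective at $K$.
\end{prop}
\begin{proof}
Let $K'$ be a point with the same $\tau$, or a first order deformation of $K$, and assume that $K'\Xi(\pa)(K')^*=K\Xi(\pa)K^*$. In the first case $K'\in\Omega_\bla$ by Lemma \ref{lem:min}. It is enough to show that $K^{-1}K'$ is regular at each $z_i$, since it is equal to $1$ at infinity. Fix $z_i=0$ and $\la=\la^{(i)}$. Suppose that $k$ is the lowest weight in which $K^{-1}K'$ has a nonregular component.

Choose $q$ which serves both $K$ and $K'$ and whose degree $D$ is large compared to $|k|$, $|N|$, and $|\la|$. Set $P=Kq(\pa)$, $P'=K'q(\pa)$, and $B=P^{-1}P'-1$. Conjugation by $q(\pa)$ does not change $k$. Let $I=\{D-j+\la_j\}_{j\leqslant D}$, and use \eqref{eq:green} with a basis $e_a=x^a+\cdots$, $a\in I$. We have $\Res g_af=0$ for $f\in\ker P'$, and $\ker P'$ is holomorphic with the set of exponents $I$. So if $g_a$ has a pole of order $b+1$, then $b\notin I$. Therefore $B$ is the sum of a regular operator of positive weight and an operator with leading part
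\[
B_k=x^k\beta(\theta),\qquad\beta(\theta)=\sum_b\frac{c_b}{\theta-b}\ne0,
\]
where $b$ runs over nonnegative integers with $b\notin I$ and $b+k\in I$.

Set $T=2D-N$. We have $(1+B)\cR_0(1+B)^*=\cR_0$, where $\cR_0=\Xi(\pa)/(q(\pa)q(-\pa))$ has leading part $\pm\pa^{-T}$. In the first case $k>0$, since $P$ and $P'$ have the same leading part. In the second case there are no terms quadratic in $B$. In both cases $B_k\pa^{-T}+\pa^{-T}B_k^*$ is regular. Set $f(\vartheta)=\beta(\vartheta)/\prod_{j=0}^{T-1}(\vartheta-j)$, so that $B_k\pa^{-T}=x^{k+T}f(\theta+T)$. Regularity implies that, for a suitable sign,
\begin{equation}\label{eq:poles}
f(\vartheta)\pm f(T-1-k-\vartheta)\quad\text{has only simple poles, all in }[-k,T-1].
\end{equation}

Write $a^*=T-1-a$. Every pole $b$ of $\beta$ lies in $[0,T-1]$ and is a double pole of $f$. By \eqref{eq:poles}, the number $(b+k)^*$ is then also a pole of $\beta$. Hence
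\[
b+k\in I,\quad (b+k)^*\notin I,\qquad b^*\in I,\quad b\notin I.
\]
The set $I-\frac{T-1}2$ consists of the $D$ largest elements of $\mathsf X(\la)$. By minimality, $b+k<\frac{T-1}2<b$. Thus $k<0$, and $\beta$ has at most $|k|$ poles.

The second term in \eqref{eq:poles} has no poles at $0,\dots,|k|-1$. Hence neither has the first, and $\beta$ vanishes at these $|k|$ points. It also vanishes at infinity. So $\beta=0$, a contradiction.
\end{proof}

\section{Darboux chains}\label{sec:darboux}
\subsection{Darboux transformations}
For $K\in\cC_d$, let $W(K)$ be the span of the functions
\[
e^{cx}\big(g(x)+w(x-X)^{-1}u\big),\qquad c\in\C,\quad g\in\C[x],\quad u\in\C^d,\quad (Z-c)u=g(X)v.
\]
In the coordinates \eqref{eq:lax}, the last condition says that the constant term of the function at $t_i$ is $\pi_i$ times its residue. For large $\zeta$, the function $Ke^{x\zeta}$ is the unique element of $W(K)$ of this form with $c=\zeta$ and $g=1$.

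\begin{lem}\label{lem:kernel}
Let $K,K'$ be wave operators and $\varphi\neq 0$ a rational function. If $\cA^{-1}\cD$ is the minimal fraction of $K'\varphi(\pa)K^{-1}$, then $\ker\cD\subset W(K)$.
\end{lem}
\begin{proof}
Write the operator as $P'\beta(\pa)^{-1}\alpha(\pa)\bar P$ with polynomials $\alpha,\beta$, where $P'=K'q(\pa)$ and $\bar P=q(\pa)K^{-1}$. Let $P_1\beta(\pa)$ be the least common left multiple of $P'$ and $\beta(\pa)$. Its kernel is $\ker P'+\ker\beta(\pa)$, so $\ker P_1$ consists of quasi-polynomials. The operator $P_1\alpha(\pa)\bar P$ is the numerator of a left fraction, so it is right divisible by $\cD$. Hence $\bar Pf$ is a quasi-polynomial for $f\in\ker\cD$.

Choose a local solution $\xi$ of $(\pa-Z)\xi=(x-X)^{-1}vf$, and set $\psi=f+w\xi$ and $\eta=(x-X)\xi$. Then $q(\pa)\psi=\bar Pf$ and $(\pa-Z)\eta=v\psi$. So $\psi$ and $\eta$ are quasi-polynomials, and $f=\psi-w(x-X)^{-1}\eta$. We treat each exponential separately and shift it to $c=0$. Write $\eta=(x-X)\xi_0-u$ with a polynomial $\xi_0$ and a constant $u$, and set $g=\psi-w\xi_0$. Then $f=g+w(x-X)^{-1}u$. The equation for $\eta$ becomes $Zu+(x-X)(\pa-Z)\xi_0=vg$, which gives $Zu=g(X)v$.
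\end{proof}

Let $\cH_{a,b}(c)\subset\cC_a\times\cC_b$ be the reduced subvariety of pairs $(K,\tl K)$ such that
\begin{equation}\label{eq:darboux}
\big(\pa-c-\ln'(\tl\tau/\tau)\big)K=\tl K(\pa-c).
\end{equation}
Conjugation by $e^{cx}$ shifts $Z$ by $c$ and trivializes this family. Taking adjoints, we see that $(K,\tl K)\in\cH_{a,b}(c)$ if and only if $(\tl K^\vee,K^\vee)\in\cH_{b,a}(-c)$.

\begin{prop}\label{prop:hecke}
Let $K\in\cC_a$, and let $\tl\tau$ be a monic polynomial of degree $b$ with $e^{cx}\tl\tau/\tau\in W(K)$. Then the operator $\tl K$ defined by \eqref{eq:darboux} belongs to $\cC_b$ and has the polynomial $\tl\tau$. All points of $\cH_{a,b}(c)$ arise in this way. The variety $\cH_{a,b}(c)$ is smooth and Lagrangian for the form $\omega-\tl\omega$.
\end{prop}
\begin{proof}
The second statement follows from Lemma \ref{lem:kernel}. We may take $c=0$. Let $\cH'$ be the scheme of triples $(K,u,g)$ such that $Zu=g(X)v$ and $f=g+w(x-X)^{-1}u=x^{b-a}+\cdots$. For $b\geqslant a$ the last condition says that $g$ is monic of degree $b-a$. For $b<a$ it says that $g=0$ and $wX^ju=\delta_{j,a-b-1}$ for $j<a-b$. The expected dimension is $a+b$.

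We claim that the differentials of the equations are independent already along the variations of $u$, of $g$, and $Z\mapsto Z+h(X)$, $h\in\C[x]$. A relation between them is a row $\alpha$ and a polynomial $\gamma$ of degree less than $a-b$ such that
\[
\alpha Z=w\gamma(X),\qquad\alpha X^ju=0\ \ (j\geqslant0),\qquad\alpha X^jv=0\ \ (j<b-a).
\]
Set $R=(x-X)^{-1}$ and $f^*=\alpha Rv-\gamma$. From $[Z,R]=R(vw-1)R$ we obtain
\[
f^*f=\alpha R^2u+w(\gamma(X)-\gamma)Ru+\alpha R(g-g(X))v-\gamma g.
\]
The first term is zero and the others are polynomials. Since $f^*f=O(x^{-1})$, we get $f^*=0$. Hence $\gamma=0$, and then $\alpha=0$.

So $\cH'$ is smooth of dimension $a+b$. The variations we used keep $X$ fixed. By the implicit function theorem, the points where $\tau$ has simple roots are therefore dense. At such a point, $u_i=0$ forces a double zero of $\tl\tau=\tau f$ at $t_i$. The locus where exactly $k$ of the $u_i$ vanish has dimension at most $a+(b-2k)+k$. Where no $u_i$ vanishes, $\pi_i$ is determined by $f$, and $(\tau,\tl\tau)$ is an arbitrary coprime pair. Thus $\tau\tl\tau$ has simple roots $t_i,\tl t_j$ on a dense subset of $\cH'$.

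On this subset, the function $\tl Ke^{x\zeta}=\zeta^{-1}(\pa-\ln'f)Ke^{x\zeta}$ is regular at the $t_i$. It has at most simple poles at the $\tl t_j$, with constant term $f''(\tl t_j)/2f'(\tl t_j)$ times the residue. So $\tl K$ is the point \eqref{eq:lax} with these momenta $\tl\pi_j$, and
\[
\sum_i\pi_i\,dt_i-\sum_j\tl\pi_j\,d\tl t_j=d\ln\frac{\prod_{i,j}(t_i-\tl t_j)}{\prod_{i<k}(t_i-t_k)\prod_{j<k}(\tl t_j-\tl t_k)}.
\]
The coefficients of $\tl K$ in $x^{-1},\pa^{-1}$ are regular functions on $\cH'$, and they generate $\C[\cC_b]$. Hence we get a morphism $\cH'\to\cC_a\times\cC_b$, and $\omega=\tl\omega$ on $\cH'$. It is a closed embedding, because $(u,g)$ is recovered from $(K,\tl\tau)$ by a linear system whose homogeneous part has only the zero solution, see Section \ref{sec:cmfacts}.
\end{proof}

Let $\cE_k\subset\cC_k$ be the set of $K$ with $K\pa^{\iota-1}K^*=\pa^{\iota-1}$. It is a smooth Lagrangian subvariety, possibly empty. Indeed, it is the fixed locus of $(K,\tl K)\mapsto(\tl K^\vee,K^\vee)$ on the diagonal if $\iota=1$, and on $\cH_{k,k}(0)$ if $\iota=0$. This involution preserves $\omega-\tl\omega$, and its fixed locus in $\cC_k\times\cC_k$ is $\cC_k$ with the form $2\omega$. The fixed vectors of an invariant Lagrangian subspace form a Lagrangian subspace of the space of all fixed vectors.

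For $\iota=0$ the set $\cE_1$ is empty, since $1\notin W(K)$ for $K\in\cC_1$.

\subsection{Chains}
Let $\bm l=(l_0,\dots,l_r)$ with $l_0=d$, and set $\nu_a=l_{a-1}-l_a$. A \emph{chain} with twist $\chi$ is a sequence of points $K_a\in\cC_{l_a}$, with polynomials $\tau=y_a$, such that $K_r\in\cE_{l_r}$ and
\begin{equation}\label{eq:chain}
K_{a-1}=(\pa-s_ah_a)^{s_a}K_a(\pa-s_a\chi_a)^{-s_a},\qquad h_a=\chi_a+\ln'(y_{a-1}/y_a).
\end{equation}
Relation \eqref{eq:chain} says that $(K_a,K_{a-1})\in\cH(\chi_a)$ if $s_a=1$, and that $(K_{a-1},K_a)\in\cH(-\chi_a)$ if $s_a=-1$. So the chains form a scheme $Y_{\bm l}$ over $\h^*$, namely the fiber product of these smooth varieties and $\cE_{l_r}$. It is empty if some $l_a$ is negative. We denote its fibers by $Y_{\bm l}(\chi)$. On $Y_{\bm l}$ we have
\[
K_0\,\Xi(\pa)K_0^*=\cR_{\bm y}.
\]
Let $\mathsf S\cong\C^{d+r}$ be the space of pairs $(\tau,\chi)$, where $\tau$ is monic of degree $d$. We map $Y_{\bm l}$ to $\mathsf S$ by $(y_0,\chi)$.

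\begin{prop}\label{prop:chain}
Every component of $Y_{\bm l}$ has dimension at least $d+r$. If $(\chi,\nu)$ is good, then $Y_{\bm l}$ is smooth of dimension $d+r$ along $Y_{\bm l}(\chi)$, and $K_0\colon Y_{\bm l}(\chi)\to\cC_d$ is an injective Lagrangian immersion.
\end{prop}
\begin{proof}
The expected dimension is $r+\sum_{a=1}^r(l_{a-1}+l_a)+l_r-\sum_{a=1}^r2l_a=r+d$. In the good case, $K_0$ determines $\cR_{\bm y}$. By Lemma \ref{lem:rigid} it determines $\bm y$, and hence all $K_a$. The same holds for tangent vectors. On a Zariski tangent space of $Y_{\bm l}(\chi)$, the forms pulled back from $\cC_{l_0},\dots,\cC_{l_r}$ coincide by Proposition \ref{prop:hecke}, and the last of them is zero. So this tangent space embeds into $T\cC_d$ as an isotropic subspace and has dimension at most $d$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $K\in\cC_d$. Suppose that $K\Xi(\pa)K^*=\cR_{\bm y}$ is nondegenerate, where $y_0=\tau$ and $y_1,\dots,y_r$ are ratios of monic polynomials. Then all $y_a$ are polynomials, and they come from a chain with $K_0=K$.
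\end{lem}
\begin{proof}
Let $s_1=1$. By nondegeneracy, the numerator of the minimal fraction of $\cR_{\bm y}=K\Xi(\pa)(K^\vee)^{-1}$ is right divisible by $\pa+h_1$. By Lemma \ref{lem:kernel}, $e^{-\chi_1x}y_1/y_0\in W(K^\vee)$. So $y_1$ is a polynomial, and Proposition \ref{prop:hecke} gives $K_1^\vee$. If $s_1=-1$, the same argument for $\cR_{\bm y}^{-1}=K^\vee\Xi(\pa)^{-1}K^{-1}$ gives $K_1$. Cancel the two outer factors of $\cR_{\bm y}$. The remaining product has the maximal degree by subadditivity, so we can continue. At the end we get $K_r\in\cE_{l_r}$.
\end{proof}

We often use the following compactness. Suppose that the twists converge and the degrees of the polynomials $y_a$ are bounded. Along a subsequence, each $y_a$ converges projectively to a nonzero polynomial $\bar y_a$, possibly of smaller degree. The coefficients of $\cR_{\bm y}$ then converge to those of $\cR_{\bar{\bm y}}$, locally uniformly outside a finite set.

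\begin{lem}\label{lem:const}
The operator $\cR_{\bm y}$ is locally constant on each fiber of $Y_{\bm l}\to\mathsf S$.
\end{lem}
\begin{proof}
On a fiber, the coefficient of $\pa^{N-k}$ lies in the finite-dimensional space $\tau^{-k}\C[x]_{\leqslant kd}$. It is bounded by compactness, and a bounded regular function on an irreducible variety is constant.
\end{proof}

\section{Bethe algebra}\label{sec:bethe}
\subsection{The universal operator}
Let $\mathfrak z(\widehat\g)\subset\mathrm U(t^{-1}\g[t^{-1}])$ be the center of the affine vertex algebra at the critical level. It is a commutative differential algebra, with the derivation $A[-j]\mapsto-jA[-j-1]$. By \cite{MN25}, it contains the elements
\begin{equation}\label{eq:phi}
\Phi_k=\sum_{\substack{\mu\vdash k\\ \ell=\ell(\mu)\text{ even}}}c_\mu\,\frac{\ell!}{k!}\prod_{i=\ell}^{k-1}(N+i)\ \str H^{(\ell)}F[-\mu_1]_1\cdots F[-\mu_\ell]_\ell .
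\end{equation}
Here $F$ is the matrix of generators of $\g$, $H^{(\ell)}$ is the symmetrizer on $\V^{\otimes\ell}$, and $c_\mu$ is the number of permutations of cycle type $\mu$. Set $\Phi_0=1$ and
\[
\cR=\Big(\sum_{k\geqslant0}\Phi_k\,\pa^{-N-k}\Big)^{-1}.
\]
The main theorem of \cite{MNR26}, written as a generating series, says the following. The Harish-Chandra projection along the left ideal generated by $t^{-1}\mathfrak n_+[t^{-1}]$ takes $\cR$ to $\cR(h)$, where $h_a=F_{aa}[-1]$. (In \cite{MNR26} the projection is along $\mathfrak n_-$. The two versions differ by conjugation by an element of $\mathrm{OSp}_{M|2n}$, which fixes $\Phi_k$.)

Given points $z_i$ and a twist $\chi\in\h^*$, extended by zero on the root spaces, we apply the homomorphism
\[
A[-j]\mapsto\delta_{j1}\chi(A)+\sum_i\frac{A^{(i)}}{(x-z_i)^j},\qquad A\in\g.
\]
Then $\cR$ becomes a pseudo-differential operator in $x$ acting on tensor products of $\g$-modules. Its coefficients commute, and they generate the \emph{Bethe algebra}. This algebra commutes with $\h$, and with $\g$ if $\chi=0$. A joint eigenvalue is a scalar pseudo-differential operator, which we call an \emph{eigenvalue of $\cR$}.

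\begin{lem}\label{lem:univ}
\begin{enumerate}
\item The leading part of $\cR$ at $z_i$ is central in the $i$-th copy of $\mathrm U(\g)$. On a module of highest weight $\nu$ it is given by \eqref{eq:lead}. If $\chi=0$, the same holds at infinity for the diagonal copy.
\item Formula \eqref{eq:infty} holds for $\cR$ on vectors of weight $\nu$.
\item Every eigenvalue of $\cR$ has a left fraction with denominator of order at most $n'$.
\end{enumerate}
\end{lem}
\begin{proof}
The leading parts in (1) are $\g$-invariant. The coefficient of $x^{-1}$ in (2) is linear in the diagonal copy of $\g$ and commutes with $\h$. So both are determined by their values on highest weight vectors, which are given by the Harish-Chandra image.

The projection is injective on $\mathfrak z(\widehat\g)$. Indeed, the symbol of a central element is a $\g[[t]]$-invariant function on $\g[[t]]$. If it vanishes on $\h[[t]]$, then it vanishes to all orders along the regular part of $\h[[t]]$, since there the orbits are transversal to $\h[[t]]$.

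Condition (3) says that the negative order parts of $\pa^j\cR$, $0\leqslant j\leqslant n'$, are linearly dependent. This is the vanishing of minors which are differential polynomials in the coefficients. They vanish for $\cR(h)$, hence for $\cR$.
\end{proof}

\subsection{Tensor powers of the vector representation}
Consider $\V^{\otimes d}$ with distinct evaluation points $t_i$. Let $\mathsf P_{ij}$ be the graded permutation, and let $\mathsf Q_{ij}$ be the contraction followed by the insertion of the invariant tensor. We identify $\chi$ with an element of $\h$ by the invariant form. The quadratic Gaudin Hamiltonians are
\[
H_i=\chi^{(i)}+\sum_{j\ne i}\frac{\mathsf P_{ij}-\mathsf Q_{ij}}{t_i-t_j},\qquad\text{and}\qquad
\Phi_2\mapsto(\chi,\chi)+\sum_i\Big(\frac N{(x-t_i)^2}+\frac{2H_i}{x-t_i}\Big).
\]
For regular $\chi$ the operators $\chi^{(i)}$ have simple joint spectrum. Rescaling $\chi$, we see that the $H_i$ have simple joint spectrum for generic $(t,\chi)$.

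\begin{prop}\label{prop:formula}
On $\V^{\otimes d}$ we have $\cR=K\Xi(\pa)K^*$, where $K$ is given by \eqref{eq:lax} with $\pi_i=H_i$.
\end{prop}
\begin{proof}
First let $n=0$ and $M=2m+1\geqslant5$. It is enough to compare the eigenvalues for generic $(t,\chi)$. An eigenvalue of $\cR$ is an oper without monodromy, see \cite[Section 5]{FFT10}. That is, it is a self-adjoint differential operator of order $2m$ whose solutions near $t_i$ are meromorphic, with exponents $-1,1,2,\dots,2m-2,2m$.

Let $f$ be a solution with exponent $-1$. By self-adjointness, $\cR=(\pa+\ln'f)\cR_0(\pa-\ln'f)$ with a differential operator $\cR_0$. The kernel of $\cR_0$ is meromorphic with exponents $0,\dots,2m-3$, so $\cR_0$ is regular. Thus $\cR$ has type $(1)$ at each $t_i$. By Lemma \ref{lem:dress}, $\cR=K\Xi(\pa)K^*$ for some $K$ of the form \eqref{eq:lax}. The coefficient of $\pa^{N-2}$ in this product is
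\[
-(\chi,\chi)-\sum_i\Big(\frac N{(x-t_i)^2}+\frac{2\pi_i}{x-t_i}\Big).
\]
In $\cR$ this coefficient is $-\Phi_2$. Hence $\pi_i$ is the eigenvalue of $H_i$.

Now let $M,n$ be arbitrary. Each coefficient of both sides is built from $\chi$, the permutation, and the bilinear form on $\V$ by a formula which involves $M,n$ only through polynomials in $N$. For the left side this follows from \eqref{eq:phi}. For the right side, note that $\Xi(\zeta)=\zeta^N\exp\big(-\sum_j\str\chi^{2j}/2j\zeta^{2j}\big)$. By rules valid for all $M,n$, such an expression reduces to a finite combination of Brauer diagrams with powers of $\chi$ on the strands. The coefficients are polynomials in $N$ and $\str\chi^{2j}$, rational in $x,t$.

For $n=0$ and large $M$, the products of the diagrams involved with the monomials in the traces are linearly independent functions of $\chi$. To see this, take matrix entries in which different strands carry different pairs of indices $\pm a$. So the coefficients of the difference of the two sides vanish for infinitely many $N$, and hence identically.
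\end{proof}

\subsection{The spectral variety}
Fix $d$ and a weight $\nu$, and set $l_a=d-\nu_1-\dots-\nu_a$. Let
\[
\cN=(\V^{\otimes d})_\nu\otimes\C[t_1,\dots,t_d]\otimes\C[\h^*],\qquad\cM=\cN^{\fS_d},
\]
where $\fS_d$ acts diagonally. Both are free modules of finite rank over $\C[\mathsf S]$, with $\tau=\prod_i(x-t_i)$. The coefficients of $\cR$, expanded at $x=\infty$, act on $\cN$ and commute with $\fS_d$ and the $t_i$. Let $\sB$ be the algebra which they generate over $\C[\mathsf S]$, and let $\Sigma_\nu=\operatorname{Spec}\sB$.

The points of $\Sigma_\nu$ over $(\tau,\chi)$ are the eigenvalues of $\cR$ on $(\V^{\otimes d})_\nu$, where the evaluation points are the roots of $\tau$ and may coincide. The algebra $\sB$ is finite and torsion free over $\C[\mathsf S]$, and its generic spectrum on $\cM$ is simple. So $\Sigma_\nu$ is reduced, each of its components dominates $\mathsf S$, and $\cM$ has generic rank one on each component.

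\begin{lem}\label{lem:generic}
Consider a point of $\Sigma_\nu$ where $\tau$ has simple roots and $\chi$ is regular. Then the corresponding $K\in\cC_d$ of Proposition \ref{prop:formula} is the first term of a chain in $Y_{\bm l}(\chi)$.
\end{lem}
\begin{proof}
Let $\cA^{-1}\cD$ be the minimal fraction of the eigenvalue $K\Xi(\pa)K^*$. Apply Lemma \ref{lem:kernel} to it and to its inverse. We find that the kernels of $\cA$ and $\cD$ are spanned by functions $e^{cx}f$ with rational $f$. So both operators are products of factors $\pa-c-\ln'f$, and the numbers $c$ can be put in any order. By Lemma \ref{lem:univ}, the order of $\cA$ is at most $n'$. Letting $x\to\infty$, we see that the numbers $c$ are the poles and the zeros of $\Xi$, each taken once.

Using \eqref{eq:switch}, we obtain a factorization with the same parities and the same constant terms as $\cR_{\bm y}$. Its adjoint is another such factorization. They coincide by the regular case of Lemma \ref{lem:rigid}, whose proof does not use the symmetry of the $g_j$. So the eigenvalue is $\cR_{\bm y}$ for some rational functions $y_a$, with $y_0=\tau$. Now apply Lemma \ref{lem:lift}. The degrees are $l_a$ by \eqref{eq:infty} and Lemma \ref{lem:univ}.
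\end{proof}

\begin{prop}\label{prop:converse}
If a chain is an isolated point of a fiber of $Y_{\bm l}\to\mathsf S$, then its operator $\cR_{\bm y}$ is a point of $\Sigma_\nu$.
\end{prop}

Proposition \ref{prop:converse} is proved in Section \ref{sec:converse}.

\section{Bethe algebra and self-dual superspaces}\label{sec:main}
\subsection{The main theorem}
Let $z_1,\dots,z_p$ be distinct complex numbers, and let $\la^{(1)},\dots,\la^{(p)}$ be minimal hook partitions. Set
\[
\bL=\bigotimes_{i=1}^pL_{\la^{(i)}},\qquad d=\sum_i|\la^{(i)}|,\qquad\tau_0=\prod_i(x-z_i)^{|\la^{(i)}|}.
\]
Let $\chi\in\h^*$. By an \emph{oper} we mean an operator $\cR_{\bm y}$, with $y_0=\tau_0$ and nonzero rational functions $y_a$, which has type $\la^{(i)}$ at $z_i$ and is regular at all other points of $\C$.

\begin{thm}\label{thm:spec}
Every eigenvalue of $\cR$ on $\bL$ is an oper, and every nondegenerate oper is an eigenvalue. In particular, if $\chi$ is regular or some $\la^{(i)}$ is A-typical, then the eigenvalues are exactly the opers.
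\end{thm}

Let $(\chi,\nu)$ be good. Denote by $\bL[\nu]$ the weight space $\bL_\nu$ if $\chi$ is regular, and the space of singular vectors in $\bL_\nu$ if $\chi=0$. Set $l_a=d-\nu_1-\dots-\nu_a$ and
\[
\mathrm{Op}_\nu=\Omega_\bla\times_{\cC_d}Y_{\bm l}(\chi).
\]

\begin{thm}\label{thm:main}
The scheme $\mathrm{Op}_\nu$ is finite and is a local complete intersection. The image of the Bethe algebra in $\operatorname{End}\bL[\nu]$ is isomorphic to $\C[\mathrm{Op}_\nu]$, in such a way that $\cR$ corresponds to $K\Xi(\pa)K^*$. The module $\bL[\nu]$ is its regular representation.
\end{thm}

\begin{cor}\label{cor:perfect}
The image of the Bethe algebra in $\operatorname{End}\bL[\nu]$ is Frobenius and maximal commutative, and it has a cyclic vector. Every joint eigenspace is a line. The dimension of the generalized eigenspace is the intersection multiplicity of $\Omega_\bla$ and $Y_{\bm l}(\chi)$ at the corresponding point. If $\chi$ is regular, these statements hold on the whole of $\bL$.
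\end{cor}
\begin{proof}
A finite local complete intersection is Gorenstein. For regular $\chi$, different weight spaces have different eigenvalues by \eqref{eq:infty}.
\end{proof}

A tensor product of irreducible modules $L(\bar\la^{(i)})$ or $L(\bar\la^{(i)}_-)$ is a direct summand of $\bL$. So it is perfectly integrable as well, and its Bethe algebra is a direct factor of the one above.

\subsection{Collision of evaluation points}
Let $\chi$ and $\nu$ be arbitrary, and let $o$ be an eigenvalue of $\cR$ on $\bL_\nu$. By Lemma \ref{lem:tensor}, it is a point of $\Sigma_\nu$ over $(\tau_0,\chi)$. Let $\cO$ be the ring of holomorphic germs on $\mathsf S$ at $(\tau_0,\chi)$. Denote by $\sB_o$, $\cN_o$, $\cM_o$ the direct summands of $\sB\otimes\cO$, $\cN\otimes\cO$, $\cM\otimes\cO$ supported at $o$.

\begin{lem}\label{lem:dunkl}
The substitution $\pi_i=H_i$ defines an action of $\mathsf H$ on $\cN_o$. The coefficients of $\cR$ act as the central elements given by $K\Xi(\pa)K^*$.
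\end{lem}
\begin{proof}
The $H_i$ commute and are permuted by $\fS_d$. So $\mathsf H$ acts after inverting the differences $t_i-t_j$, and it commutes with $\sB$. The Dunkl elements act by
\[
\chi^{(i)}+\sum_{j\ne i}\frac{\mathsf P_{ij}-\sigma_{ij}}{t_i-t_j}-\sum_{j\ne i}\frac{\mathsf Q_{ij}}{t_i-t_j}.
\]
The first sum preserves $\cN$. Consider the map from $\cN$ to $\V^{\otimes(d-2)}\otimes\C[t]/(t_i-t_j)\otimes\C[\h^*]$ which contracts the $i$-th and $j$-th factors and sets $t_i=t_j$. It commutes with $\g[x]$, and hence with $\cR$.

The fiber of the target at $(\tau_0,\chi)$ is filtered by tensor products of evaluation modules. In each of them, some point $z_k$ carries $\V^{\otimes(|\la^{(k)}|-2)}$. By Lemmas \ref{lem:tensor} and \ref{lem:univ}, the eigenvalue $o$ does not occur there. So the summand of the target supported at $o$ is zero, and $\mathsf Q_{ij}\cN_o\subset(t_i-t_j)\,\cN\otimes\cO$. Thus the Dunkl elements preserve $\cN_o$. The last statement follows from Proposition \ref{prop:formula}.
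\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $o$ be an eigenvalue. A joint eigenvalue of $\C[\cC_d]$ on the fiber of $\cM_o$ is a point $K$ with $\tau=\tau_0$ and $K\Xi(\pa)K^*=o$. Comparing the leading parts and using Lemma \ref{lem:min}, we get $K\in\Omega_\bla$. So $o$ has the required types. It is a limit of points of $\Sigma_\nu$ as in Lemma \ref{lem:generic}, so it has the form $\cR_{\bm y}$ by compactness.

Conversely, a nondegenerate oper is $K\Xi(\pa)K^*$ with $K\in\Omega_\bla$, by Lemma \ref{lem:dress}. By Lemma \ref{lem:lift}, each of its presentations as $\cR_{\bm y}$ comes from a chain. Choose one with the smallest $\sum_a\deg y_a$, and consider an irreducible component of the fiber of $Y_{\bm l}\to\mathsf S$ through this chain. On it $\cR_{\bm y}$ is constant by Lemma \ref{lem:const}, and $K_0$ is constant by Proposition \ref{prop:unique}. The monic polynomials $y_a$ are bounded on it, since otherwise a projective limit would give a presentation of smaller degree. So they are constant too, and the chain is isolated.

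By Proposition \ref{prop:converse}, the oper is an eigenvalue on $\bigotimes_i\V^{\otimes|\la^{(i)}|}$ with evaluation points $z_i$. By Lemmas \ref{lem:tensor} and \ref{lem:univ}, it is an eigenvalue on $\bL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $o$ be an eigenvalue on $\bL[\nu]$. If $\chi=0$, its leading part at infinity is given by $\phi_\nu$. By Lemma \ref{lem:min}(3), every vector of weight $\nu$ with this generalized eigenvalue is singular. So in both cases the generalized eigenspace $\bL_o$ in $\bL_\nu$ lies in $\bL[\nu]$.

First, we embed the germ $(\Sigma_\nu,o)$ into $\cC_d\times\h^*$. Let $\sB'\supset\sB_o$ be the algebra of operators on $\cM_o$ generated by $\cO$ and $\C[\cC_d]$. It is finite over $\cO$. By Proposition \ref{prop:unique}, it has a single closed point $K\in\Omega_\bla$, and its cotangent space is spanned by the differentials of $\chi$ and of the coefficients of $\cR$. By Nakayama's lemma, $\sB'=\sB_o$.

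Second, we identify this germ. Take any sequence of points as in Lemma \ref{lem:generic} tending to $o$, together with their chains. Along a subsequence the $y_a$ converge projectively, and $o=\cR_{\bar{\bm y}}$. The weight $\bar\nu_a=\deg\bar y_{a-1}-\deg\bar y_a$ satisfies $\bar\nu\succeq\nu$. It is equal to $\nu$, by \eqref{eq:infty} if $\chi$ is regular, and by \eqref{eq:lead} and Lemma \ref{lem:min}(3) if $\chi=0$. So no degree drops. By \eqref{eq:chain}, the chains converge to a chain $\bm K\in Y_{\bm l}(\chi)$ with $K_0=K$. By Proposition \ref{prop:chain}, $\bm K$ does not depend on the sequence, and $(Y_{\bm l},\bm K)$ is a smooth germ of dimension $d+r$ embedded into $\cC_d\times\h^*$.

Thus the reduced germ $(\Sigma_\nu,o)$, of pure dimension $d+r$, is contained in $(Y_{\bm l},\bm K)$. Hence the two germs coincide, and $\sB_o$ is a regular local ring. The module $\cM_o$ is free over $\cO$, so it is a maximal Cohen--Macaulay $\sB_o$-module. Therefore it is free, and its rank is one.

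Third, we specialize. Let $\bar\cN$ be the quotient of $\cN_o$ by the ideal of the point $\chi\in\h^*$. Then $e\bar\cN$ is the analytic local ring of $Y_{\bm l}(\chi)$ at $\bm K$. By Lemma \ref{lem:tensor}, the fiber of $\bar\cN$ at $t=t^0$ is $\bL_o\otimes\bigotimes_iS^{\la^{(i)}}$. By (C2) and (C3),
\[
\bL_o\cong\Delta\otimes_{\mathsf H}\bar\cN\cong\Delta e\otimes_{\C[\cC_d]}e\bar\cN .
\]
This space is nonzero, so the support of $\Delta e$ contains $K$ and is equal to $\Omega_\bla$. Hence $\bL_o$ is isomorphic to the local ring of $\mathrm{Op}_\nu$ at $\bm K$. The coefficients of $\cR$ generate this ring, because $\sB'=\sB_o$.

Finally, take any point of $\mathrm{Op}_\nu$. By Propositions \ref{prop:unique} and \ref{prop:chain}, it is the only chain in its fiber over $\mathsf S$ with the given operator $\cR_{\bm y}$. By Lemma \ref{lem:const} it is isolated in the fiber. By Proposition \ref{prop:converse} and Lemma \ref{lem:tensor}, $\cR_{\bm y}$ is an eigenvalue on $\bL_\nu$, and then on $\bL[\nu]$ by Lemma \ref{lem:min}(3). So the points of $\mathrm{Op}_\nu$ are in bijection with the eigenvalues. The scheme $\mathrm{Op}_\nu$ is a finite intersection of two smooth varieties of complementary dimensions, so it is a local complete intersection.
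\end{proof}

\subsection{Self-dual superspaces}
Let $J=2m+n'$. Following \cite[Section 3]{LM21}, consider spaces $V,U$ of rational functions with $\dim V=2m$, $\dim U=n'$, and $V\cap U=0$. Let $\cD_V,\cD_U$ be the monic differential operators with these kernels. The sum $V\oplus U$ is a \emph{self-dual superspace} if $\cD_V\cD_U^{-1}$ is equal to its adjoint up to a sign.

For an A-typical $\la$, we say that $V\oplus U$ has \emph{exponents $\la$} at $z$ if the following holds. The orders of the elements of $V$ at $z$ are the zeros of $\phi[\la]$ shifted by $\frac{J-1}2$, and the orders of the elements of $U$ are the poles of $\phi[\la]$ shifted by $\frac{J-1}2$. At infinity we use the degrees.

\begin{cor}\label{cor:super}
Let $\chi=0$, and let all $\la^{(i)}$ be A-typical. The eigenvalues of $\cR$ on $\bL$ are exactly the operators $\cD_V\cD_U^{-1}$ which are regular outside $z_1,\dots,z_p$ and for which $V\oplus U$ is a self-dual superspace with exponents $\la^{(i)}$ at $z_i$. For an A-typical $\mu$, those with exponents $\mu$ at infinity are in bijection with the eigenlines in $\bL[\bar\mu]$. Counted with the multiplicities of $\mathrm{Op}_{\bar\mu}$, their number is $\dim\bL[\bar\mu]$.
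\end{cor}
\begin{proof}
An eigenvalue is a nondegenerate oper. By \eqref{eq:switch}, the two terms of its minimal left fraction are products of factors $\pa-\ln'f$ with rational $f$. So their kernels are rational by Lemma \ref{lem:kernel}. Their adjoints give the minimal right fraction $\cD_V\cD_U^{-1}$, and $V,U$ consist of rational functions as well. The exponents are read from the leading parts, in which nothing cancels.

Conversely, let $V\oplus U$ be such a superspace. By \cite[Section 3.4]{LM21}, it has a nondegenerate bilinear form with $V\perp U$. Moreover, isotropic flags in $V$ and $U$ give a factorization $\cD_V\cD_U^{-1}=\cR(h)$ in which the $h_a$ are logarithmic derivatives of ratios of Wronskians. So the operator has the form $\cR_{\bm y}$.

Fix $i$. Two vectors whose orders at $z_i$ add up to more than $J-1$ are orthogonal. So there are bases of $V$ and $U$ with distinct orders, in which the vector of order $k$ pairs only with the vector of order $J-1-k$. Their Wronskians have the same orders as the Wronskians of the corresponding monomials. Assign the vector of order $\frac{J-1}2+s_a(\bar\la^{(i)}_a+\rho_a)$ to the $a$-th factor, and its partner to the symmetric factor. The resulting flags are isotropic, and $h_a=\bar\la^{(i)}_a/(x-z_i)+O(1)$. By Lemma \ref{lem:local}, the operator has type $\la^{(i)}$ at $z_i$. Now apply Theorems \ref{thm:spec} and \ref{thm:main}.
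\end{proof}

\begin{rem}
Take a solution of the BAE of \cite{LM21} for the standard Borel subalgebra, whose roots are distinct and differ from the $z_i$. Its operator has type $\la^{(i)}$ at $z_i$ by Lemma \ref{lem:local}. At a Bethe root, the singular factors form an adjacent pair and its mirror image. (For $\iota=0$ one may first change the sign of $h_r$, which does not affect $\cR(h)$.) The BAE say that the product of this pair is regular. So the operator is an oper, and it is an eigenvalue if some $\la^{(i)}$ is A-typical, as expected in \cite{LM21}.
\end{rem}

\subsection{Proof of Proposition \ref{prop:converse}}\label{sec:converse}
Let $Y'$ be a component of $Y_{\bm l}$ through the given chain. By Proposition \ref{prop:chain}, it has dimension $d+r$ and dominates $\mathsf S$. The chains in $Y'$ whose operators belong to $\Sigma_\nu$ form a closed subset. Suppose that this subset is proper. Then we can choose distinct $t_i$, a regular $\chi$, and a sequence $\Lambda\to+\infty$ with the following property. Over each point $(\prod_i(x-t_i),\Lambda\chi)$ there is a chain in $Y'$ whose operator is not in $\Sigma_\nu$. Let $\pi_i$ be the momenta of its first term. We pass to subsequences freely.

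Let $\varrho\geqslant\max(\Lambda,|\pi_1|,\dots,|\pi_d|)$ up to a constant factor. Fix $i$ and replace $x$ by $t_i+x/\varrho$. The coefficients of $\varrho^{-N}K\Xi(\pa)K^*$ are then holomorphic in $\pi_j/\varrho$, $\Lambda/\varrho$, and $1/\varrho$. The limit is the operator of a single point,
\[
\cR_c=K_c\,\Xi(\pa)K_c^*,\qquad K_c=1-x^{-1}(\pa-c)^{-1},\qquad c=c_i=\lim\pi_i/\varrho,
\]
with the twist $\bar\chi=\lim\Lambda\chi/\varrho$. By compactness, $\cR_c=\cR_{\bar{\bm y}}$ for some polynomials $\bar y_a$ with $\bar y_0=x$. Comparing the coefficients of $x^{-1}$ at infinity by \eqref{eq:infty}, we get
\begin{equation}\label{eq:onepoint}
\frac c{\zeta^2-c^2}=\sum_a\frac{s_a\bar\chi_a\bar\nu_a}{\zeta^2-\bar\chi_a^2},\qquad\bar\nu_a=\deg\bar y_{a-1}-\deg\bar y_a.
\end{equation}

First take $\varrho=\max(\Lambda,|\pi_1|,\dots,|\pi_d|)$. If $\varrho/\Lambda\to\infty$, then $\bar\chi=0$, and \eqref{eq:onepoint} gives $c_i=0$ for all $i$. This contradicts the choice of $\varrho$. So we can take $\varrho=\Lambda$ and $\bar\chi=\chi$. Then \eqref{eq:onepoint} shows that $c_i$ is $\pm\chi_a$ or $0$. If $c_i=0$, then all $\bar y_a$ have degree one, and Lemma \ref{lem:lift} gives a point of $\cE_1$. This is possible only for $\iota=1$. Thus each $c_i$ is an eigenvalue of $\chi$ on $\V$.

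Consequently, there is a joint eigenvalue $(\pi_i')$ of the $H_i$ on $\V^{\otimes d}$ with $\pi_i'/\Lambda\to c_i$. If $\pi'=\pi$, then the operator of our chain is an eigenvalue, and its weight is $\nu$ by \eqref{eq:infty}. This was excluded. So we may assume that $(\pi'-\pi)/\|\pi'-\pi\|$ converges to a vector whose $i$-th coordinate is nonzero.

Let $\cR^{(1)},\cR^{(2)}$ be the operators with momenta $\pi,\pi'$, rescaled at $t_i$. They are nondegenerate and self-adjoint up to a sign. Let $\cA_1,\cA_2$ be their minimal denominators. Then $\cA_2(\cR^{(2)}-\cR^{(1)})\cA_1^*$ is a differential operator. Since $\cR_c$ is nondegenerate, Cramer's rule shows that $\cA_1$ and $\cA_2$ converge to its denominator $\cA$ near a generic $x$. Dividing by $\|\pi'-\pi\|/\Lambda$ and passing to the limit, we find that $\cA\,(\pa\cR_c/\pa c)\,\cA^*$ is a differential operator.

Write $\Xi=\Xi_0/\Xi_1$ in lowest terms. At $x=\infty$ we have $\cA=\Xi_1(\pa)$. So the coefficient of $x^{-1}$ in this differential operator is, up to a sign,
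\[
\Xi_0(\pa)\,\Xi_1(\pa)\big((\pa-c)^{-2}+(\pa+c)^{-2}\big).
\]
This is not a polynomial in $\pa$, because $\Xi_0\Xi_1$ has simple roots. The contradiction completes the proof.\qed

\end{document}
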